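\documentclass{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb, enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\def\F{\mathcal{F}}
\def\CE{\mathcal{E}}
\def\CD{\mathcal{D}}
\def\CK{\mathcal{K}}
\def\CQ{\mathcal{Q}}
\def\bR{\mathbb{R}}
\def\bN{\mathbb{N}}
\def\bP{\mathbb{P}}
\def\bE{\mathbb{E}}
\def\bX{\mathbb{X}}
\def\bx{\mathbf{x}}
\def\KL{D_{\mathrm{KL}}}

\begin{document}

\title{Finite-sample calibration of data-driven nonlinear expectations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A likelihood penalty turns data into a convex expectation, but this valuation can be unreliable when many distributions are estimated at once. We show that letting nature add one observation to each sample makes it calibrated at every sample size, for every bounded function of one future draw from each distribution, however many distributions there are. To first order, no calibrated valuation charges less. For binary observations we prove the sharper result that Dempster's upper probabilities give valid confidence bounds for linear combinations, and certain other functions, of any number of proportions. This establishes the coverage conjectured by Fay, Proschan and Brittain for the difference, ratio and odds ratio of two proportions.
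\end{abstract}

\begin{example}\label{ex:coins}
There are $m$ coins, with unknown probabilities of heads $p_1,\dots,p_m$. Coin $j$ has been tossed $N_j$ times and has shown $S_j$ heads. Each coin will be tossed once more, and we must put a value on a loss $\xi$ which depends on the results. For the moment, let $\xi$ be the total number of heads.

Cohen \cite{Cohen} proposes to let all candidates $q\in[0,1]^m$ compete, after charging each of them for its lack of fit. If $\alpha(q)$ is the amount by which the log-likelihood of $q$ falls short of its maximum, his two principal valuations, or `DR-expectations', are
\begin{equation}\label{eq:original}
\sup_q\big\{E_q[\xi]-k^{-1}\alpha(q)\big\}\qquad\text{and}\qquad \sup\big\{E_q[\xi]:\alpha(q)\le k\big\}.
\end{equation}
How much protection does a given value of $k$ buy?

For the second valuation, \cite{Cohen} obtains an asymptotic guarantee by taking $2k$ to be a quantile of the $\chi^2_m$ distribution. This protects every conceivable wager at once, and is expensive if only a few are on offer. With $100$ fair coins, each tossed $100$ times, the natural estimate of $E_p[\xi]$ has standard error $0.5$, while the margin added at the $95\%$ level is about $5.6$.

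As only one number is being valued, it is tempting to choose $k$ without reference to $m$. This is unsafe. Suppose the coins are fair and each has been tossed once. Then $\alpha(q)\ge\sum_j|q_j-S_j|$, so the second valuation is at most $\sum_jS_j+k$. For any fixed $k$, it falls below the true expected loss $m/2$ with probability tending to $1/2$ as $m\to\infty$.
\end{example}

Decisions commonly rest on many separately estimated distributions: the strata of a survey, the components of a machine, or the transition laws of a Markov model. Some of these will have been observed often, and others hardly at all. It is in just this situation that we most need a valuation which accounts for statistical uncertainty.

Much has been learnt about \eqref{eq:original} under the name of distributionally robust optimization. Duchi, Glynn and Namkoong \cite{DGN}, and Lam and Qian \cite{LQ} for several input distributions, justify a threshold with one degree of freedom as all sample sizes tend to infinity. Van Parys, Mohajerin Esfahani and Kuhn \cite{VEK} prove optimality on the scale of large deviations. Finite-sample bounds on the likelihood ratio of the true model, such as \cite{Agrawal, CPZ}, necessarily grow with the dimension.

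For the mean of a single sample, finite-sample results have recently become available. Ming, Ramdas, Shen, Wang and Waudby-Smith \cite{Ming}, and independently Zhu and Duchi \cite{ZD}, show that the one-sided nonparametric likelihood bound fails with probability at most $e^{-k}$. Vlassis and Thomas \cite{VT} prove the validity of a sharper test proposed by Gaffke \cite{Gaffke}. These theorems allow observations with different laws, but they pool them in one statistic for a mean. They do not cover \eqref{eq:original} with a separate likelihood for each sample, nor losses in which the samples interact.

We shall show that a small change to the construction is enough.
\begin{quotation}
Before the penalty is computed, nature should be allowed to add \emph{one observation of its own choosing} to each sample. Once this is done, the uncertainty parameter needs no adjustment for the size of the model.
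\end{quotation}
Write $\CE^{k,1}_\bx$ and $\CE^{k,\infty}_\bx$ for the valuations \eqref{eq:original} after this `padding', and $P$ for the true law of the future. Our main result (Theorem \ref{thm:one}) is that
\begin{equation}\label{eq:main}
\bE\Big[\exp\Big(k\big(E_P[\xi]-\CE^{k,1}_\bx(\xi)\big)\Big)\Big]\le 1
\end{equation}
for every bounded function $\xi$ of one future draw from each distribution. The sample spaces and the number of samples are arbitrary, and each sample size may depend on the earlier samples. Conversely, any statistic satisfying \eqref{eq:main} is, on average, at least the population version of the DR-expectation (Proposition \ref{prop:lower}). For additive losses we show that $\CE^{k,\infty}_\bx(\xi)$ falls below the truth with probability at most $e^{-k}$ (Theorem \ref{thm:infty}).

For coins we can go further. Let $U_j$ be independent, with laws $\mathrm{Beta}(S_j+1,N_j-S_j)$. Theorem \ref{thm:coins} implies that the $1-\delta$ quantile of $\sum_jU_j$ is a confidence bound of level $1-\delta$ for $\sum_jp_j$. For comparisons of two coins, the same recipe gives the `melded' intervals of Fay, Proschan and Brittain \cite{FPB}. They conjectured on numerical evidence that these intervals always have their nominal coverage, and to our knowledge this has remained open (see the survey \cite{FH}). In Example \ref{ex:coins}, Theorem \ref{thm:infty} reduces the margin from $5.6$ to about $1.7$, and Theorem \ref{thm:coins} to about $1.3$, both with guarantees in finite samples.

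\begin{remark}
An unfavourable extra observation is an old device. It is implicit in Dempster \cite{Dempster}, and is used by Walley \cite{Walley}, Gaffke \cite{Gaffke} and, for bandits, Riou and Honda \cite{RH}. What is new here is the proof that it gives guarantees which survive the combination of arbitrarily many samples.
\end{remark}

We first say what calibration means, and then define the padded penalty. We next prove the finite-sample results, for general sample spaces and then for coins. We end with examples which mark the limits of the theory.

\section{Nonlinear expectations and calibration}

There are $m$ \emph{sources} of randomness. Source $j$ produces values in a standard Borel space $\bX_j$, according to an unknown law $P_j$. The future is a vector $X=(X_1,\dots,X_m)$ of independent draws, one from each source. Its law $P=P_1\otimes\dots\otimes P_m$ belongs to the set $\CQ$ of all product probability measures. An \emph{outcome} is a bounded Borel function $\xi$ of $X$, which we regard as a loss.

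From source $j$ we have a sample $\bx_j=(x_{j1},\dots,x_{jN_j})$, which may be empty. We write $\bx$ for all the data, and $\bP$ and $\bE$ for probability and expectation over the data.

\begin{assumption}\label{ass:sampling}
There is a filtration $\F_0\subseteq\dots\subseteq\F_m$ such that $N_j$ is finite and $\F_{j-1}$-measurable, $\bx_j$ is $\F_j$-measurable and, given $\F_{j-1}$, the entries of $\bx_j$ are independent with law $P_j$.
\end{assumption}

This assumption is in force throughout. We say the design is \emph{fixed} if the $N_j$ are deterministic.

\begin{definition}
A \emph{convex expectation} is a convex, nondecreasing map $\CE$ from outcomes to $\bR$, with $\CE(0)=0$ and $\CE(\xi+c)=\CE(\xi)+c$ for constants $c$ (see \cite{FS}).

For $k>0$, a statistic $T$ is \emph{$k$-calibrated} for $\xi$ if, whatever the true law $P\in\CQ$,
\[\bE\big[\exp\big(k(E_P[\xi]-T)\big)\big]\le1.\]
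A convex expectation $\CE_\bx$ which depends on the data is $k$-calibrated if $\CE_\bx(\xi)$ is $k$-calibrated for every outcome $\xi$.
\end{definition}

In the language of \cite{RW}, the exponentiated shortfall is to be an e-variable. The definition is suggested by the Gaussian example in \cite{Cohen}. There the DR-expectation of a $N(\mu,1)$ variable is $\bar X+k/(2N)$, which satisfies the inequality with equality. The next proposition shows what calibration gives a decision maker.

\begin{proposition}\label{prop:menu}
Let $\{\xi_a\}$ be a countable menu of outcomes, let $T_a$ be $k_a$-calibrated for $\xi_a$, and let $w_a>0$ satisfy $\sum_aw_a\le1$. With probability at least $1-\delta$,
\[E_P[\xi_a]\le T_a+\frac1{k_a}\log\frac1{w_a\delta}\qquad\text{for all }a.\]
\end{proposition}
\begin{proof}
By Markov's inequality, the bound for $a$ fails with probability at most $w_a\delta$. Sum over $a$.
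\end{proof}

The bound therefore holds for an action chosen after seeing the data. By listing one outcome several times, we may also choose $k$ from a grid.

\section{Penalties and padded samples}

For a nonempty list $\mathbf y=(y_1,\dots,y_n)$ with empirical law $\hat P_{\mathbf y}$, the negative logarithm of the nonparametric likelihood ratio of a law $Q$ is
\[\alpha_{\mathbf y}(Q)=\sum_{i=1}^n\log\frac{\hat P_{\mathbf y}(\{y_i\})}{Q(\{y_i\})}=n\KL(\hat P_{\mathbf y}\|Q),\]
where $\KL$ denotes relative entropy.

\begin{definition}\label{def:padded}
The \emph{padded divergence} of $Q=Q_1\otimes\dots\otimes Q_m\in\CQ$ is
\[\alpha^+(Q)=\sum_{j=1}^m\alpha^+_j(Q_j),\qquad \alpha_j^+(Q_j)=\inf_{z\in\bX_j}\alpha_{(\bx_j,z)}(Q_j).\]
For $k>0$, the \emph{padded DR-expectations}\footnote{These, and the partial suprema used later, are suprema of Borel functions over standard Borel spaces. They are therefore universally measurable in the data \cite[Proposition 7.47]{BS}.} are
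\[\CE^{k,1}_\bx(\xi)=\sup_{Q\in\CQ}\Big\{E_Q[\xi]-\frac1k\alpha^+(Q)\Big\},\qquad
\CE^{k,\infty}_\bx(\xi)=\sup_{Q\in\CQ:\,\alpha^+(Q)\le k}E_Q[\xi].\]
\end{definition}

Both are convex expectations, since $\alpha^+$ has minimum zero. The second superscript is the exponent $\gamma$ of \cite{Cohen}. If a source has never been observed, every point mass has divergence zero, so that source is valued at its worst case.

We shall need only one bound on the divergence. Let $q_0,\dots,q_{N_j}$ be positive weights with sum one, and let $z\in\bX_j$. Merging repeated points cannot increase relative entropy, so
\begin{equation}\label{eq:weights}
\alpha_j^+\Big(q_0\delta_z+\sum_{i=1}^{N_j}q_i\delta_{x_{ji}}\Big)\le\sum_{i=0}^{N_j}\log\frac1{(N_j+1)q_i}.
\end{equation}

\subsection{Dynamic models}

Although the future draws are independent, the framework includes dependent processes.

\begin{example}\label{ex:mdp}
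Take a Markov decision problem with a finite horizon, finitely many states and actions, and a known initial state. When action $a$ is taken in state $s$ at date $t$, a cost in $[0,1]$ and a new state are drawn from an unknown law $P_{t,s,a}$. We treat each triple $(t,s,a)$ as a source.

An episode uses each source at most once. Given one draw from every source, we can therefore run any given policy and record its total cost $\xi$, averaging over any randomization in the policy. The expected cost of the policy in the model $Q$ is then $E_Q[\xi]$.

Suppose the data consist of independent episodes, generated by some other policy which is unknown and may depend on the history of the episode. Order the sources by date. The number of visits to $(t,s,a)$ is determined before any transition at date $t$ is revealed, so Assumption \ref{ass:sampling} holds. We need no overlap between the two policies.
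\end{example}

\subsection{Entropy and lower bounds}

For $R\in\CQ$ and $\mathbf n=(n_1,\dots,n_m)$ with positive entries, define
\[\CK_R^{\mathbf n}(\xi)=\sup_{Q\in\CQ}\Big\{E_Q[\xi]-\frac1k\sum_{j=1}^mn_j\KL(R_j\|Q_j)\Big\}.\]
Write $\mathbf N=(N_1,\dots,N_m)$, and let $\hat P^z$ be the product of the empirical laws of the lists $(\bx_j,z_j)$. Definition \ref{def:padded} then says that
\begin{equation}\label{eq:supz}
\CE^{k,1}_\bx(\xi)=\sup_z\CK^{\mathbf N+1}_{\hat P^z}(\xi).
\end{equation}
The same functional, evaluated at the true law, is the least we can hope to charge.

\begin{proposition}\label{prop:lower}
In a fixed design with every $N_j\ge1$, any statistic $T$ which is $k$-calibrated for $\xi$ satisfies $\bE[T]\ge\CK^{\mathbf N}_P(\xi)$.
\end{proposition}
\begin{proof}
Recall the entropy inequality
\begin{equation}\label{eq:DV}
E_\mu[f]\le\KL(\mu\|\nu)+\log E_\nu[e^f].
\end{equation}
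Let $\mu$ and $\nu$ be the laws of the data under $P$ and $Q$, and let $f=k(E_Q[\xi]-T)$. Calibration under $Q$ makes the last term nonpositive, so
\[k\big(E_Q[\xi]-\bE[T]\big)\le\sum_jN_j\KL(P_j\|Q_j).\]
Rearrange and take the supremum over $Q$.
\end{proof}

\section{Finite-sample theory}

\subsection{Nonparametric results}

Our method is to bound the optimized likelihood by a polynomial which is affine in each observation, and whose mean is therefore known. For $y\in[0,\infty)^n$, let $\bar e_r(y)$ be the average of $\prod_{i\in I}y_i$ over the subsets $I\subseteq\{1,\dots,n\}$ of size $r$, with $\bar e_0=1$. Define
\[\psi(y)=\sum_{r=0}^n\frac{\bar e_r(y)}{r!}=\frac1{n!}\int_0^\infty e^{-u}\prod_{i=1}^n(u+y_i)\,du.\]
The two expressions agree, as we see by expanding the product.

\begin{lemma}\label{lem:poly}
Let $n\ge0$, $y\in[0,\infty)^n$ and $y_0=0$. Let $s\in[1,n+1]$ be the unique positive solution of $\sum_{i=0}^n(s+y_i)^{-1}=1$, and put $q_i=(s+y_i)^{-1}$. Then
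\[\sum_{i=0}^nq_iy_i+\sum_{i=0}^n\log\frac1{(n+1)q_i}\le\log\psi(y).\]
\end{lemma}
\begin{proof}
Write $p(u)=\prod_{i=1}^n(u+y_i)$. As $q_iy_i=1-sq_i$, the first sum is $n+1-s$. The exponential of the left hand side is therefore
\[\ell=s\,p(s)e^{-s}\Big(\frac e{n+1}\Big)^{n+1}.\]
For $u>0$, the weighted arithmetic--geometric mean inequality gives
\[\frac{u+y_i}{s+y_i}=sq_i\,\frac us+(1-sq_i)\ge\Big(\frac us\Big)^{sq_i}.\]
The exponents for $i=1,\dots,n$ add up to $s-1$, so $p(u)\ge p(s)(u/s)^{s-1}$. Integrating against $e^{-u}$, we obtain $n!\,\psi(y)\ge p(s)s^{1-s}\Gamma(s)$. Hence
\[\ell\le\psi(y)\frac{\rho(s)}{\rho(n+1)},\qquad\text{where }\rho(s)=\frac{s^se^{-s}}{\Gamma(s)}.\]
If $G$ has the Gamma distribution with shape $s$ and scale one, then $(\log\rho)'(s)=\log E[G]-E[\log G]\ge0$. Thus $\rho(s)\le\rho(n+1)$.
\end{proof}

We first treat the exponent $\gamma=1$.

\begin{theorem}\label{thm:one}
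For every $k>0$, the convex expectation $\CE^{k,1}_\bx$ is $k$-calibrated. In particular, for every outcome $\xi$ and every $\delta\in(0,1)$,
\[\bP\Big(E_P[\xi]>\CE^{k,1}_\bx(\xi)+\frac1k\log\frac1\delta\Big)\le\delta.\]
\end{theorem}
\begin{proof}
Consider first a single source $j$, with sample size $n$, and a bounded Borel function $g$ on $\bX_j$. Put
\[W_j(g)=\sup_{Q_j}\big\{E_{Q_j}[g]-k^{-1}\alpha_j^+(Q_j)\big\},\qquad b=\sup g,\qquad y_i=k\big(b-g(x_{ji})\big).\]
Use the weights of Lemma \ref{lem:poly} in \eqref{eq:weights}, and choose $z$ so that $g(z)$ approaches $b$. This shows that $k(b-W_j(g))\le\log\psi(y)$. The $y_i$ are independent with mean $\mu=k(b-E_{P_j}[g])\ge0$, so $\psi(y)$ has mean $\sum_{r\le n}\mu^r/r!\le e^\mu$. It follows that
\begin{equation}\label{eq:onesource}
\int e^{-kW_j(g)}\,dP_j^{\otimes n}\le e^{-kE_{P_j}[g]}.
\end{equation}

We now replace the true laws by penalized suprema, one source at a time. Let $H(Q_1,\dots,Q_m)=E_Q[\xi]$ and, for $0\le j\le m$,
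\[Y_j=\sup_{Q_1,\dots,Q_j}\Big\{H(Q_1,\dots,Q_j,P_{j+1},\dots,P_m)-\frac1k\sum_{i\le j}\alpha_i^+(Q_i)\Big\}.\]
Then $Y_j$ depends only on the first $j$ samples, $Y_0=E_P[\xi]$ and $Y_m=\CE^{k,1}_\bx(\xi)$.

Fix the values of $\bx_1,\dots,\bx_{j-1}$ and of $N_j=n$. For any $Q_1,\dots,Q_{j-1}$ of finite divergence, the function
\[g(x)=H(Q_1,\dots,Q_{j-1},\delta_x,P_{j+1},\dots,P_m)\]
does not depend on $\bx_j$. As $H$ is an integral with respect to its $j$th argument,
\[Y_j\ge W_j(g)-\frac1k\sum_{i<j}\alpha_i^+(Q_i).\]
By \eqref{eq:onesource},
\[\int e^{-kY_j}\,dP_j^{\otimes n}\le\exp\Big(-kH(Q_1,\dots,Q_{j-1},P_j,\dots,P_m)+\sum_{i<j}\alpha_i^+(Q_i)\Big).\]
The left hand side does not involve $Q_1,\dots,Q_{j-1}$, and the infimum of the right hand side over these laws is $e^{-kY_{j-1}}$. By Assumption \ref{ass:sampling}, this says that
\[\bE\big[e^{-kY_j}\,\big|\,\F_{j-1}\big]\le e^{-kY_{j-1}}.\]
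Therefore $\bE[e^{-kY_m}]\le e^{-kY_0}$, which is \eqref{eq:main}. The tail bound follows from Proposition \ref{prop:menu}.
\end{proof}

\begin{remark}
The optimization defining $\CE^{k,1}_\bx$ need not be concave, but any upper bound on its value is also calibrated. On finite spaces, one such bound is obtained by applying $W_m,W_{m-1},\dots,W_1$ in turn to the corresponding arguments of $\xi$. This allows $Q_j$ to depend on $X_1,\dots,X_{j-1}$. It gives a more cautious convex expectation, which is calibrated and is dynamically consistent as the future draws are revealed.
\end{remark}

To see what the guarantee costs, we use an expansion of the kind given for exponential families in \cite{Cohen}. For $R\in\CQ$, let
\[v_j(R)=\mathrm{Var}_R\big(E_R[\xi|X_j]\big),\qquad V(R)=\sum_{j=1}^m\frac{v_j(R)}{N_j}.\]
The quantity $V(P)$ is the usual efficient asymptotic variance for estimating $E_P[\xi]$. In the next two results, the constants implied by $O(\cdot)$ depend only on $m$.

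\begin{lemma}\label{lem:expansion}
If $0\le\xi\le1$, every $n_j\ge N$ and $k\le N/(4m)$, then for all $R\in\CQ$,
\[\CK^{\mathbf n}_R(\xi)=E_R[\xi]+\frac k2\sum_{j=1}^m\frac{v_j(R)}{n_j}+O\Big(\frac{k^2}{N^2}\Big).\]
\end{lemma}
\begin{proof}
Deferred to the Appendix.
\end{proof}

\begin{theorem}\label{thm:efficient}
Suppose $0\le\xi\le1$, every $N_j\ge N\ge1$ and $k\le N/(4m)$. Let $\hat P$ be the product of the empirical laws, and put $\epsilon=N^{-1}+k^2N^{-2}$.
\begin{enumerate}[(i)]
\item For all values of the observations,
\[\CE^{k,1}_\bx(\xi)=E_{\hat P}[\xi]+\frac k2V(\hat P)+O(\epsilon).\]
\item In a fixed design, for every $P\in\CQ$ and every statistic $T$ which is $k$-calibrated for $\xi$,
\[\bE\big[\CE^{k,1}_\bx(\xi)\big]=E_P[\xi]+\frac k2V(P)+O(\epsilon)\le\bE[T]+O(\epsilon).\]
\end{enumerate}
\end{theorem}
\begin{proof}
Let $X$ and $X'$ be independent with law $R$, and let $X''$ be $X'$ with its $j$th coordinate replaced by $X_j$. Then
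\[v_j(R)=E\big[\xi(X)\big(\xi(X'')-\xi(X')\big)\big].\]
So $v_j(R)$ is the integral, with respect to $R\otimes R$, of a fixed function bounded by one. The total variation distance between $\hat P^z$ and $\hat P$ is at most $m/N$. Hence replacing $\hat P^z$ by $\hat P$ changes the expectation of $\xi$, and each $v_j$, by $O(1/N)$. Statement (i) now follows from \eqref{eq:supz} and Lemma \ref{lem:expansion}.

In a fixed design, $E_{\hat P}[\xi]$ is unbiased for $E_P[\xi]$. A draw from $\hat P\otimes\hat P$ selects two indices from each sample. With probability at least $1-m/N$ the two are distinct in every sample, and then, averaging over the data, the draw has law $P\otimes P$. Thus $\bE[v_j(\hat P)]=v_j(P)+O(1/N)$, which gives the equality in (ii). The inequality follows from Proposition \ref{prop:lower} and Lemma \ref{lem:expansion} with $R=P$.
\end{proof}

\begin{remark}
With $k=\sqrt{2\log(1/\delta)/V(P)}$, which is typically of order $\sqrt N$, the bound of Theorem \ref{thm:one} exceeds the estimate $E_{\hat P}[\xi]$ by $\sqrt{2V(P)\log(1/\delta)}$ to first order. A poor advance guess at $V(P)$ widens the bound, as does a large number of sparsely observed sources. Neither affects its validity. In Example \ref{ex:mdp} we thus obtain a confidence bound for the cost of a policy, governed by the efficient variance, without a union bound over states or dates.
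\end{remark}

When $\gamma=\infty$ there is no need to guess the variance. Call $\xi$ \emph{additive} if $\xi=\sum_jg_j(X_j)$ for bounded Borel functions $g_j$. Examples are stratified means and differences between treatments.

\begin{theorem}\label{thm:infty}
In a fixed design, for every additive outcome $\xi$ and every $k>0$,
\[\bP\big(E_P[\xi]>\CE^{k,\infty}_\bx(\xi)\big)\le e^{-k}.\]
\end{theorem}
\begin{proof}
Let $b_j=\sup g_j$, $y_{ji}=b_j-g_j(x_{ji})$ and $\mu_j=b_j-E_{P_j}[g_j]$. Write $b=\sum_jb_j$ and $\mu=\sum_j\mu_j$, so that $E_P[\xi]=b-\mu$. For $\lambda\ge0$, let $q_{ji}(\lambda)$ be the weights which Lemma \ref{lem:poly} assigns to the vector $\lambda y_j$. Define
\[A(\lambda)=\sum_j\sum_{i=0}^{N_j}\log\frac1{(N_j+1)q_{ji}(\lambda)},\qquad B(\lambda)=\sum_j\sum_{i=1}^{N_j}q_{ji}(\lambda)y_{ji}.\]
These functions are continuous, with $A(0)=0$ and $B(\lambda)\le\sum_jN_j/\lambda$. By \eqref{eq:weights}, we have $\CE^{k,\infty}_\bx(\xi)\ge b-B(\lambda)$ whenever $A(\lambda)\le k$. If $\mu=0$, then $B(0)=0$ almost surely and there is nothing more to prove, so suppose $\mu>0$.

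On the event in the theorem, $B(\lambda)>\mu$ whenever $A(\lambda)\le k$. In particular $B(0)>\mu$, so there is $\lambda>0$ with $B(\lambda)=\mu$, and for this value $A(\lambda)>k$. Lemma \ref{lem:poly} then gives
\begin{equation}\label{eq:large}
e^{-\lambda\mu}\prod_j\psi(\lambda y_j)\ge e^{A(\lambda)}>e^k.
\end{equation}
It remains to bound the probability that \eqref{eq:large} holds for some $\lambda$.

Sources with $\mu_j=0$ almost surely contribute a factor of one, and we discard them. The variables $Z_{ji}=y_{ji}/\mu_j$ are then independent and nonnegative, with mean one. Independently of the data, we construct random sets of indices $\emptyset=I_0\subseteq I_1\subseteq\cdots$ as follows. At each step, choose source $j$ with probability $\mu_j/\mu$, and add a uniformly chosen unused index $(j,i)$ from that source. If the source is exhausted, add nothing. Put
\[M_r=E\Big[\prod_{(j,i)\in I_r}Z_{ji}\,\Big|\,\bx\Big].\]
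After a Poisson number of steps with mean $\lambda\mu$, the numbers of times the sources have been chosen are independent Poisson variables with means $\lambda\mu_j$. Hence
\[\sum_{r\ge0}e^{-\lambda\mu}\frac{(\lambda\mu)^r}{r!}M_r
=\prod_j\sum_{r\ge0}e^{-\lambda\mu_j}\frac{(\lambda\mu_j)^r}{r!}\,\bar e_{r\wedge N_j}(Z_j)
\ge e^{-\lambda\mu}\prod_j\psi(\lambda y_j).\]
So \eqref{eq:large} implies that $\tau=\inf\{r:M_r>e^k\}$ is finite.

We finish with the demimartingale argument of \cite{Ming}. Each $M_r$ is nondecreasing in every $Z_{ji}$, so $1_{\{\tau>r\}}$ is nonincreasing in every $Z_{ji}$. The increment $M_{r+1}-M_r$ is a combination, with nonnegative deterministic coefficients, of terms $(Z_a-1)\prod_{c\in I}Z_c$ with $a\notin I$. Condition on all the variables except $Z_a$. An increasing and a nonincreasing function of $Z_a$ have nonpositive covariance, and $Z_a-1$ has mean zero. Therefore
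\[\bE\big[(M_{r+1}-M_r)1_{\{\tau>r\}}\big]\le0.\]
Summing, we get $e^k\,\bP(\tau\le r)\le\bE[M_{\tau\wedge r}]\le M_0=1$. Now let $r\to\infty$.
\end{proof}

\subsection{Parametric results}

In large samples, Theorem \ref{thm:infty} with $k=\log(1/\delta)$ adds $\sqrt{2\log(1/\delta)}$ standard errors to the estimate, which is more than the corresponding normal quantile. For coins, this remaining loss can be removed.

We return to Example \ref{ex:coins}, so the $S_j$ are independent $\mathrm{Binomial}(N_j,p_j)$ variables, with $p\in(0,1)^m$. The following construction is due to Dempster \cite{Dempster}.

\begin{definition}
For each $j$, draw $N_j$ uniform variables on $[0,1]$, independently of each other and of the data. Let $L_j$ and $U_j$ be their order statistics of ranks $S_j$ and $S_j+1$, where rank $0$ means $0$ and rank $N_j+1$ means $1$. Write $\Pi$ for probability given the data.

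For a continuous function $\theta$ on $(0,1)^m$, let $\bar\theta$ be its supremum over the random box $\prod_j(L_j,U_j)$. For $\delta\in(0,1)$, the \emph{upper Dempster bound} is the quantile
\[\CD^\delta(\theta)=\sup\big\{u:\Pi(\bar\theta\ge u)>\delta\big\}.\]
\end{definition}

Given the data, $U_j\sim\mathrm{Beta}(S_j+1,N_j-S_j)$ and $L_j\sim\mathrm{Beta}(S_j,N_j-S_j+1)$. Each end of the box thus reflects one extra toss.

\begin{theorem}\label{thm:coins}
Suppose that, after exchanging heads and tails for some of the coins, $\theta(q)$ is a convex and coordinatewise nondecreasing function of $(\log q_1,\dots,\log q_m)$. Then, for all sample sizes, all $p\in(0,1)^m$ and all $\delta\in(0,1)$,
\[\bP\big(\theta(p)>\CD^\delta(\theta)\big)\le\delta.\]
\end{theorem}

The proof rests on an identity for pure birth processes. By a \emph{ladder} we mean a sequence $a=(a_1,a_2,\dots)$ with $\inf_ia_i>0$. Its rungs are climbed in order, and the times they take are independent and exponential, with means $a_1,a_2,\dots$. Let $T_r^a$ be the time needed for the first $r$ rungs, with $T^a_0=0$. The height reached at time $s$ is $R^a(s)=\max\{r:T_r^a\le s\}$.

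A \emph{path} $\pi=(\pi_0,\pi_1,\dots)$ in $\bN_0^m$ starts at the origin and raises one coordinate by one at each step. Given ladders $a^1,\dots,a^m$, a path shuffles them into a single ladder $a^\pi$, where $a^\pi_r=a^j_i$ if step $r$ raises coordinate $j$ from $i-1$ to $i$. The identity says that climbing the ladders separately, each for its own allotted time, is the same as climbing a random shuffle for the total time.

\begin{lemma}\label{lem:shuffle}
Let $s_1,\dots,s_m>0$ and $c=\sum_js_j$. Let $\mathbf R=(R^{a^1}(s_1),\dots,R^{a^m}(s_m))$, where the ladders are climbed independently. There is a probability measure $\nu$ on paths such that, for every $A\subseteq\bN_0^m$,
\[\Pr(\mathbf R\in A)=\int\Pr\big(\pi_{R^{a^\pi}(c)}\in A\big)\,\nu(d\pi).\]
\end{lemma}
\begin{proof}
Deferred to the Appendix.
\end{proof}

The idea of comparing a product law with laws carried by chains comes from Vlassis and Thomas \cite{VT}, who insert two-valued variables into a chain one at a time. Lemma \ref{lem:shuffle} merges whole chains, and gives an equality in law.

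\begin{proof}[Proof of Theorem \ref{thm:coins}]
In the setting of Lemma \ref{lem:shuffle}, define
\[F(\mathbf r)=\Pr\Big(\sum_jT^{a^j}_{r_j}\le c\Big),\qquad\mathbf r\in\bN_0^m.\]
Along any fixed path, $F(\pi_r)=\Pr(T_r^{a^\pi}\le c)=\Pr(R^{a^\pi}(c)\ge r)$. Thus $F(\pi_{R^{a^\pi}(c)})$ is the upper tail function of a random variable evaluated at that variable, and so is at most $\delta$ with probability at most $\delta$. Integrating over the path, we find
\begin{equation}\label{eq:pvalue}
\Pr\big(F(\mathbf R)\le\delta\big)\le\delta.
\end{equation}

We now construct ladders from the coins. The definition of $\CD^\delta$ is symmetric in heads and tails, so we may suppose that the exchanges have been made. Taking a subgradient at $(\log p_j)_j$, we obtain $w_j\ge0$ such that
\[\theta(q)\ge\theta(p)+\sum_jw_j(\log q_j-\log p_j)\qquad\text{for all }q.\]
Let $q$ increase to $U$, and put $s_j=-w_j\log p_j$. Then
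\begin{equation}\label{eq:tangent}
\Pi\big(\bar\theta\ge\theta(p)\big)\ge\Pi\Big(\sum_j(-w_j\log U_j)\le\sum_js_j\Big).
\end{equation}
We discard the coins with $w_j=0$. If none remain, the right hand side is one and the theorem is immediate.

Set $a_i^j=w_j/(N_j-i+1)$ for $i\le N_j$, and $a^j_i=1$ for $i>N_j$. By the lack of memory of the exponential law, $T_1^{a^j},\dots,T^{a^j}_{N_j}$ are distributed as the order statistics of $N_j$ independent exponential variables with mean $w_j$. This has two consequences.

First, each of these exponential variables is at most $s_j$ with probability $1-p_j$. We may therefore realize the numbers of tails as
\[N_j-S_j=R^{a^j}(s_j)\wedge N_j.\]
Secondly, $U_j$ is the $(N_j-S_j)$th largest of $N_j$ fresh uniform variables. Given that there were $r$ tails, $-w_j\log U_j$ therefore has the law of $T_r^{a^j}$, including when $r=0$.

The right hand side of \eqref{eq:tangent} thus equals $F(\mathbf R\wedge\mathbf N)$, which is at least $F(\mathbf R)$. If $\theta(p)>\CD^\delta(\theta)$, then $\Pi(\bar\theta\ge\theta(p))\le\delta$, and so $F(\mathbf R)\le\delta$. The result follows from \eqref{eq:pvalue}.
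\end{proof}

\begin{corollary}\label{cor:melded}
Let $\theta(q)=\sum_jc_j\varphi_j(q_j)$, where the $c_j$ are real and each $\varphi_j(q)$ is one of $q$, $\log q$ and $\log(q/(1-q))$. Then the interval
\[\big[-\CD^\delta(-\theta),\ \CD^\delta(\theta)\big]\]
misses $\theta(p)$ on each side with probability at most $\delta$. In particular, the melded intervals of \cite{FPB} for the difference, ratio and odds ratio of two binomial proportions have at least their nominal coverage, for all sample sizes and all levels.
\end{corollary}
\begin{proof}
The functions $e^v$, $v$ and $-\log(1-e^v)$ are convex and increasing on $v<0$. With $v=\log q$, the three choices of $\varphi_j$ become
\[e^v,\qquad v,\qquad v-\log(1-e^v).\]
With $v=\log(1-q)$, their negatives become
\[e^v-1,\qquad-\log(1-e^v),\qquad v-\log(1-e^v).\]
Exchanging heads and tails wherever the coefficient is negative, we see that Theorem \ref{thm:coins} applies to both $\theta$ and $-\theta$.

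For $\theta(q)=\varphi(q_2)-\varphi(q_1)$, the endpoints are the $\delta$ quantile of $\varphi(L_2)-\varphi(U_1)$ and the $1-\delta$ quantile of $\varphi(U_2)-\varphi(L_1)$. After exponentiating in the two logarithmic cases, these are the melded limits.
\end{proof}

\begin{remark}
For linear $\theta$ the probability of failure is lower semicontinuous in $p$, so the result extends to $p\in[0,1]^m$. For one coin it is the Clopper--Pearson bound, whose probability of failure comes arbitrarily close to $\delta$. The inequality in Theorem \ref{thm:coins} therefore cannot be improved.

The theorem also covers some outcomes which are not additive. Suppose $q_j$ is the failure probability of a component, and a system consists of parallel blocks $b$ connected in series. Minus the logarithm of its reliability is $-\sum_b\log(1-\prod_{j\in b}q_j)$, which is convex and increasing in $(\log q_j)_j$. Convexity on this scale has previously been used to justify fiducial limits in reliability testing, notably by Pavlov (see \cite{GPU}).
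\end{remark}

\section{Outcomes and limitations}

We close by showing that the main hypotheses cannot simply be dropped. The first is the padding itself.

\begin{example}
Take $m$ fair coins, each tossed once, and let $\xi$ be the number of heads. As in Example \ref{ex:coins}, $\alpha(q)\ge\sum_j|q_j-S_j|$, so for $k\le1$ the first valuation in \eqref{eq:original} equals $\sum_jS_j$. The expectation corresponding to \eqref{eq:main} is $\cosh(k/2)^m$, which is unbounded in $m$.
\end{example}

The second is that an outcome involves only one future draw from each source.

\begin{example}
A fair coin has been tossed $N\ge2$ times, and we lose one unit if the next two tosses differ. The expected loss $2q(1-q)$ has its unique maximum at the true value $q=1/2$. Its penalized supremum therefore never exceeds the truth. When all the observed tosses agree, $q=1/2$ has positive padded divergence, and the supremum is strictly smaller. So \eqref{eq:main} fails.

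Such an outcome can be brought within Theorem \ref{thm:one} by dividing the data into two samples, and treating these as separate sources.
\end{example}

Finally, Theorem \ref{thm:infty} does not extend to all outcomes. For general outcomes the penalized form $\gamma=1$ is safe, while the more familiar likelihood interval is not.

\begin{example}
Let each $X_j$ equal $-1$ with probability $0.01$ and $+1$ otherwise. Take $N_j=2$ and $\xi=\prod_jX_j$, so that $E_P[\xi]=0.98^m$. Let $M$ be the number of sources whose two observations differ.

For such a source, the padded empirical mean is $\pm1/3$. Pinsker's inequality gives
\[|E_{Q_j}[X_j]|\le\frac13\Big(1+\sqrt{6\alpha_j^+(Q_j)}\Big).\]
By the Cauchy--Schwarz inequality, $\CE^{k,\infty}_\bx(\xi)\le3^{-M}e^{\sqrt{6km}}$. Now $M/m\to0.0198$ in probability, and $0.0198\log3>0.021>-\log0.98$. For every fixed $k$, the valuation therefore falls below $E_P[\xi]$ with probability tending to one as $m\to\infty$.
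\end{example}

One natural question remains. Dempster's construction makes sense on any sample space, with Dirichlet weights on the padded sample in place of the Beta variables. We have not proved that Theorem \ref{thm:coins} extends to additive outcomes in that generality. For a single source this is the theorem of \cite{VT}. For several sources, it would replace the factor $\sqrt{2\log(1/\delta)}$ implicit in Theorem \ref{thm:infty} by the normal quantile.

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:expansion}]
Define
\[g_j(x)=\int\xi\,d(R_1\otimes\dots\otimes\delta_x\otimes\dots\otimes R_m)-E_R[\xi],\]
with the point mass in position $j$. Then $|g_j|\le1$, and under $R_j$ the function $g_j$ has mean zero and variance $v_j(R)$.

Let $\tau_j$ be the total variation distance between $Q_j$ and $R_j$. Write $Q-R$ as a telescoping sum in which one factor is changed at a time, and telescope again in the factors already changed. This expresses $E_Q[\xi]-E_R[\xi]-\sum_jE_{Q_j}[g_j]$ as a sum, over $i<j$, of integrals of $\xi$ against signed measures of total mass zero and norm $4\tau_i\tau_j$. Using $|\xi-\frac12|\le\frac12$ and Pinsker's inequality,
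\[\Big|E_Q[\xi]-E_R[\xi]-\sum_jE_{Q_j}[g_j]\Big|\le2\sum_{i<j}\tau_i\tau_j\le\frac m2\sum_j\KL(R_j\|Q_j).\]
Consequently $\CK^{\mathbf n}_R(\xi)-E_R[\xi]$ lies between $\sum_j\Lambda_j(\lambda_j^-)$ and $\sum_j\Lambda_j(\lambda_j^+)$, where
\[\Lambda_j(\lambda)=\sup_{Q_j}\Big\{E_{Q_j}[g_j]-\frac1\lambda\KL(R_j\|Q_j)\Big\},\qquad\frac1{\lambda_j^\pm}=\frac{n_j}k\mp\frac m2.\]
Our assumptions ensure that $0<\lambda_j^\pm\le\frac12$ and $\lambda_j^\pm=k/n_j+O(k^2/N^2)$.

For $0<\lambda\le\frac12$, we claim that
\[\frac1\lambda E_{R_j}[\log(1+\lambda g_j)]+\lambda v_j(R)\le\Lambda_j(\lambda)\le-\frac1\lambda E_{R_j}[\log(1-\lambda g_j)].\]
The lower bound comes from choosing $dQ_j=(1+\lambda g_j)\,dR_j$. The upper bound follows from \eqref{eq:DV} with $\mu=R_j$, $\nu=Q_j$ and $f=\log(1-\lambda g_j)$, together with $\log(1-u)\le-u$. Both bounds equal $\lambda v_j(R)/2+O(\lambda^2)$, which completes the proof.
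\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:shuffle}]
The case $m=1$ is trivial, and it is enough to treat $m=2$. Indeed, suppose the first $m-1$ ladders have been shuffled by a random path. Conditionally on that path, apply the case $m=2$ to the shuffled ladder, with time $s_1+\dots+s_{m-1}$, and to $a^m$, with time $s_m$. Composing the two paths gives the result for $m$ ladders. Each transition probability constructed below depends on only finitely many rungs, so this composition is measurable.

Consider then two ladders $a$ and $b$, with times $s$ and $t$, and $c=s+t$. For $i,l\ge1$, let $g_i$ and $h_l$ be the densities of $T_i^a$ and $T_l^b$, and put
\[J_{i,l}=\int_0^sg_i(u)h_l(c-u)\,du,\qquad f_{i,l}=\int_0^cg_i(u)h_l(c-u)\,du.\]
On the axes, set $J_{0,l}=f_{0,l}=h_l(c)$, $J_{i,0}=0$ and $f_{i,0}=g_i(c)$. In every case $f_{i,l}>0$ is the density of $T_i^a+T_l^b$ at $c$. Define
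\[\Psi_{i,l}=\frac{J_{i,l}}{f_{i,l}}=\Pr\big(T_i^a\le s\,\big|\,T_i^a+T_l^b=c\big),\qquad(i,l)\ne(0,0).\]
In particular $\Psi_{0,l}=1$ and $\Psi_{i,0}=0$.

We first show that $\Psi_{i,l}$ is nonincreasing in $i$ and nondecreasing in $l$. The density $g_i$ is log-concave, being a convolution of exponential densities. Taking it to vanish on the negative half line, we deduce that $g_i(u-v)/g_i(u)$ is nondecreasing in $u>0$ for each $v>0$. The same is then true of
\[\frac{g_{i+1}(u)}{g_i(u)}=\int_0^\infty\frac{g_i(u-v)}{g_i(u)}\,\frac{e^{-v/a_{i+1}}}{a_{i+1}}\,dv.\]
Raising $i$ therefore multiplies the weight $g_i(u)h_l(c-u)$ by a nondecreasing function of $u$, which cannot increase the share of that weight lying in $[0,s]$. In the same way, raising $l$ multiplies the weight by a nonincreasing function of $u$. The comparisons with the axes hold because $0\le\Psi\le1$.

We next construct the random path. For $i,l\ge0$, give the edges from $(i,l)$ to $(i+1,l)$ and to $(i,l+1)$ the respective nonnegative flows
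\[\phi^{\rightarrow}_{i,l}=\Psi_{i+1,l+1}-\Psi_{i+1,l},\qquad\phi^{\uparrow}_{i,l}=\Psi_{i,l+1}-\Psi_{i+1,l+1}.\]
The total flow out of $(i,l)$ is $\Psi_{i,l+1}-\Psi_{i+1,l}$, which equals one at the origin. For $i,l\ge1$, the total flow into $(i,l)$ is
\[(\Psi_{i,l+1}-\Psi_{i,l})+(\Psi_{i,l}-\Psi_{i+1,l}).\]
The flow into $(0,l)$ is $1-\Psi_{1,l}$, and the flow into $(i,0)$ is $\Psi_{i,1}$. Flow is thus conserved at every vertex other than the origin.

Let $\nu$ be the law of the path which leaves each vertex along an edge chosen with probability proportional to its flow. By induction on $i+l$, the probability that this path uses a given edge is equal to the flow on that edge.

For any ladder, the probability of being at height $r$ at a given time equals the mean of rung $r+1$ multiplied by the density of $T_{r+1}$ at that time. Conditioning on the edge by which the path leaves $(i-1,l-1)$, we see that for $i,l\ge1$ the mixture in the lemma gives this point the mass
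\begin{equation}\label{eq:mass}
a_if_{i,l-1}(\Psi_{i,l}-\Psi_{i,l-1})+b_lf_{i-1,l}(\Psi_{i-1,l}-\Psi_{i,l}).
\end{equation}
On the other hand, $\Pr(\mathbf R=(i-1,l-1))=a_ig_i(s)\,b_lh_l(t)$. It remains to show that these two quantities agree.

On $(0,\infty)$ we have $a_ig_i'=g_{i-1}-g_i$ and $b_lh_l'=h_{l-1}-h_l$, where $g_0=h_0=0$. The initial values are $a_ig_i(0)=1_{\{i=1\}}$ and $b_lh_l(0)=1_{\{l=1\}}$. Hence, for $0<u<c$,
\[\frac d{du}\big(a_ib_l\,g_i(u)h_l(c-u)\big)=b_l(g_{i-1}-g_i)(u)\,h_l(c-u)-a_i\,g_i(u)\,(h_{l-1}-h_l)(c-u).\]
Integrate this over $[0,s]$ and over $[0,c]$. When $i=1$ or $l=1$, the boundary terms supply exactly the values we assigned on the axes. We obtain
\begin{align*}
a_ib_l\,g_i(s)h_l(t)&=b_l(J_{i-1,l}-J_{i,l})-a_i(J_{i,l-1}-J_{i,l}),\\
0&=b_l(f_{i-1,l}-f_{i,l})-a_i(f_{i,l-1}-f_{i,l}).
\end{align*}
Subtract $\Psi_{i,l}$ times the second equation from the first, and use $J=\Psi f$. The terms with index $(i,l)$ cancel, and the right hand side becomes \eqref{eq:mass}.
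\end{proof}

\end{document}
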